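\documentclass{amsart}
\usepackage{amssymb}

\def\d{\delta}
\def\ra{\rightarrow}
\def\bZ{{\mathbb Z}}
\def\bC{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cM{{\mathcal M}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Ta}{\operatorname{Ta}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spf}{\operatorname{Spf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Overconvergence from homogeneity]{Total differential overconvergence\\ from homogeneity at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium and Miller proved that $\d$-characters of abelian schemes and isogeny covariant $\d$-modular forms are tempered and totally $\d$-overconvergent. We deduce all cases of their theorem from one elementary statement about homogeneous power series on a formal group. The argument also extends all these functions continuously to $\bC_p$-points.
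\end{abstract}
\maketitle

\section{Introduction}

In Buium's theory of arithmetic differential equations \cite{char,book} one differentiates the elements of $R=\widehat{\bZ_p^{\mathrm{ur}}}$ by means of the Fermat quotient $\d a=(\phi(a)-a^p)/p$. An equation on a smooth $R$-scheme $V$ is a {\it $\d$-function} $f:V(R)\ra R$, given locally by a restricted power series in the coordinates and their iterated Fermat quotients. Such a series need not converge at ramified points. Buium and Saha \cite{over} showed that the basic examples attached to elliptic curves do extend to ramification index at most $p-1$. Buium and Miller \cite{BM} removed this restriction and treated arbitrary dimension. Their theorem says that $\d$-characters and isogeny covariant $\d$-modular forms extend to all algebraic points, with polynomial growth in the ramification index. For elliptic curves, a version with several Frobenius lifts is in \cite{PDE}.

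The proof in \cite{BM} constructs particular functions from \v{C}ech cocycles on jet spaces and follows the construction through a comparison of $p$-jets with $\pi$-jets. Structure theorems then show that these functions account for all the others. This requires the rank of the module of characters of the kernel of $J^r(A)\ra \widehat A$, the rank one theorem of \cite{siegel}, the forms $f^{\partial},f_{\partial}$ of \cite{Barcau} with their expression through Serre operators, and the generation theorem for covariant forms in \cite{book}. Our aim is to give a proof that needs none of this. We neither construct nor classify the functions, and one argument treats both characters and modular forms.

The idea is visible on ${\mathbb G}_m$, with coordinate $T$. Its basic $\d$-character is
$$\frac1p\log\frac{\phi(T)}{T^p}=\sum_{n\geq1}\frac{(-1)^{n-1}}{pnT^{pn}}\,y^n,\qquad y=\phi(T)-T^p.$$
The $n$-th coefficient has norm at most $pn$, and $|y|_p<1$ at every integral point, ramified or not. Now any $\d$-function has a Taylor series in the quantities $\phi^i(T)-T^{p^i}$, and it suffices to show that the coefficients grow polynomially. These coefficients are functions of order zero, so their norms can be computed in the completion of $V$ at {\it one} point. We choose a point where the completion is a formal group on which our function is homogeneous: the origin for a character, a canonical lift for a modular form. There the function is a polynomial in Frobenius twists of the logarithm, and the bound follows.

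Several ingredients have a history. The bound on the denominators of a formal logarithm is also the analytic input of \cite{over,BM}, and the growth condition is Dwork's logarithmic growth \cite{Dwork}. The local expression of $\d$-characters by logarithms goes back to \cite{char}. Expansion principles, and the functional equations that isogenies impose on expansions, are the tools by which covariant forms are classified in \cite{Barcau,siegel,book,BV}. For the relation with Coleman integration and a rigid analytic treatment of $\d$-characters, see \cite{DP} and \cite[Sec.~3]{DS}. What we add is the observation that the functional equation at one point already forces global overconvergence.

\section{Main concepts and results}

\subsection{Basic fields and rings}
We follow the notation of \cite{BM}. Let $p\geq5$, $k=R/pR$ and $K=R[1/p]$. Let $K^{\alg}\subset\bC_p$ be the algebraic closure of $K$, and let $R^{\alg}\subset\bC_p^{\circ}$ be the valuation rings, with $|p|_p=1/p$. Fix an automorphism $\phi$ of $K^{\alg}$ extending the Frobenius of $K$. It is an isometry, so it extends to $\bC_p$, and it induces the $p$-th power map on the residue field $k$.

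Let $\Pi$ be the set of roots $\pi$ of Eisenstein polynomials over $\bZ_p^{\mathrm{ur}}$ with ${\mathbb Q}_p(\pi)/{\mathbb Q}_p$ Galois. The rings $R_\pi=R[\pi]$ are stable under $\phi$ and their union is $R^{\alg}$. Put $e(\pi)=[K(\pi):K]$ and $\d_\pi a=(\phi(a)-a^p)/\pi$ for $a\in R_\pi$. The index $\pi$ is dropped when $\pi=p$.

\subsection{$\d$-functions and $\d_\pi$-functions}
Let $V$ be smooth over $R$. A map $V(R_\pi)\ra R_\pi$ is a {\it $\d_\pi$-function of order $r$} if on each affine open set, with affine coordinates $x$, it is given by a restricted power series over $R_\pi$ in $x,\d_\pi x,\dots,\d_\pi^rx$. These functions form a sheaf of rings $\cO^r_\pi$. A {\it $\d$-character} of a group scheme is a $\d$-function which is a homomorphism to $(R,+)$.

A {\it chart} is an affine open set $U\subset V$, with non-empty connected special fiber, together with an \'etale map $T=(T_1,\dots,T_d):U\ra{\mathbb A}^d$. Let $S$ be the $p$-adic completion of $\cO(U)$. The standard local description of $\d_\pi$-functions \cite[Prop.~1.4, Rmk.~1.6]{char} is
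\begin{equation}\label{local}
\cO^r_\pi(U)=(S\otimes_RR_\pi)[\d_\pi T,\dots,\d_\pi^rT]^{\widehat{\ }},
\end{equation}
where the $\d_\pi^iT_j$ are independent variables and the completion is $p$-adic.

\subsection{Total $\d$-overconvergence}
\begin{definition}
Let $f\in\cO^r(V)$ and $\lambda:[1,\infty)\ra[0,\infty)$. One calls $f$ {\it totally $\d$-overconvergent with polar order bounded by $\lambda$} if for every $\pi\in\Pi$ there is an integer $0\leq\nu\leq\lambda(e(\pi))$ such that $p^\nu f$ is the restriction to $V(R)$ of an element of $\cO^r_\pi(V)$. If one can take $\lambda(x)=\kappa_1\log x+\kappa_2$, then $f$ is {\it tempered}.
\end{definition}

A $\d_\pi$-function is determined by its restriction to $V(R)$; see \cite[Prop.~2.2]{over} or Section \ref{taylor}. So these extensions, divided by $p^\nu$, define a map $f^{\alg}:V(R^{\alg})\ra K^{\alg}$. For brevity we say that $f$ has {\it class $\lambda$} if it is totally $\d$-overconvergent with polar order bounded by $\lambda$ and, in addition, $f^{\alg}$ extends to a continuous map $V(\bC_p^{\circ})\ra\bC_p$.

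\begin{remark}\label{perm}
The continuous extension is unique because $V(R^{\alg})$ is dense. As all the extensions are unique, having class $\lambda$ can be checked on open sets that cover the special fiber. Directly from the definition, it is preserved by pull-back along morphisms of smooth $R$-schemes, by sums, and by multiplication by $\phi^i(h)$ for $h\in\cO(V)$ and $0\leq i\leq r$.
\end{remark}

\subsection{Aim and structure of the paper}
Put
$$\lambda_1(x)=\frac{\log x}{\log p}+2.$$
The next four statements contain the four main theorems of \cite{BM}. In particular, every function in them is tempered and totally $\d$-overconvergent. The modular objects are reviewed in Sections \ref{forms} and \ref{sharp}.

\begin{theorem}\label{main1}
Every $\d$-character of an abelian scheme over $R$ has class $\lambda_1$.
\end{theorem}

\begin{theorem}\label{main2}
Let $(A,\theta)$ be a principally polarized abelian scheme of relative dimension $g$ over a smooth $R$-scheme $X$, for instance the universal one over a smooth fine moduli space. Let $B\ra X$ be the $GL_g$-bundle of bases of invariant $1$-forms. Then the entries of any isogeny covariant Siegel $\d$-modular form of size $g$ and basic weight have class $\lambda_1$ on $B$.
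\end{theorem}

\begin{theorem}\label{main3}
The $\d$-modular form $f^{\sharp}$ attached to a normalized newform $f$ of weight $2$ over ${\mathbb Q}$ has class $\lambda_1$ on $X_1(N)_R$.
\end{theorem}

\begin{theorem}\label{main4}
Let $X\subset X_1(N)_R$ be an open set disjoint from the cusps, for instance the ordinary locus, and let $B\ra X$ be as above. Let $f\neq0$ be an isogeny covariant $\d$-modular form on $X$ whose weight has degree $-2m$. Then $m\geq0$, and $f$ has class $m\frac{\log x}{\log p}+\kappa$ on $B$ for some $\kappa$. One can take $\kappa=0$ if $m=0$, and $\kappa=2$ if $m=1$.
\end{theorem}

In \cite{BM} the additive constant for $\d$-characters depends on the abelian scheme and the order, and the continuous extension in Theorem \ref{main2} is stated as an expectation. The results of \cite{BM} on zero sets are not discussed here.

Section 3 proves the criterion on which everything rests. Section 4 applies it to $\d$-modular forms and Section 5 to $\d$-characters.

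\section{Taylor series and $\d_\pi$-overconvergence}

\subsection{Taylor series}\label{taylor}
Fix a chart $(U,T)$ and an order $r$. Put
$$y_{ij}=\phi^i(T_j)-T_j^{p^i}\qquad(1\leq i\leq r,\ 1\leq j\leq d),$$
and write $y_i=(y_{ij})_j$, $y=(y_{ij})_{i,j}$. For every $\pi\in\Pi$ we have, componentwise,
\begin{equation}\label{rec}
y_1=\pi\d_\pi T,\qquad y_{i+1}=\phi(y_i)+(T^p+\pi\d_\pi T)^{p^i}-T^{p^{i+1}}.
\end{equation}
Since $\phi(\d_\pi^sT)=(\d_\pi^sT)^p+\pi\d_\pi^{s+1}T$, induction gives
\begin{equation}\label{div}
y_{ij}\in\pi\cdot(\d_\pi T_j,\dots,\d_\pi^iT_j)\subset R_\pi[T_j,\d_\pi T_j,\dots,\d_\pi^iT_j].
\end{equation}
It also shows that $y_{ij}$ is a non-zero constant times $\d_\pi^iT_j$ plus a polynomial in the preceding variables. Taking $\pi=p$, we get
$$\Lambda[[\d T,\dots,\d^rT]]=\Lambda[[y]]\quad\text{for every $K[T]$-algebra $\Lambda$.}$$
So by (\ref{local}) each $f\in\cO^r(U)[1/p]$ has a formal {\it Taylor series}
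$$f=\sum_\alpha a_\alpha y^\alpha,\qquad a_\alpha\in S[1/p],$$
which determines it. Each $a_\alpha$ is a fixed finite $K[T]$-linear combination of the coefficients of $f$ in (\ref{local}), so it depends continuously on $f$. In the same way a $\d_\pi$-function is determined by its Taylor series over $S\otimes_RK(\pi)$. Restriction to $U(R)$ preserves that series, as is clear for polynomials in $y$ and follows in general by continuity. This is the uniqueness quoted in Section 2.

Give $S[1/p]$ and $R[[T]][1/p]$ the $p$-adic norms with unit balls $S$ and $R[[T]]$. For a series $F=\sum a_\alpha y^\alpha$ over either ring and an integer $m\geq0$, set
$$\|F\|_m=\sup_\alpha\frac{|a_\alpha|_p}{\max(1,|\alpha|)^m}\in[0,\infty],$$
where $|\alpha|$ is the total degree. These norms are ultrametric, they do not increase with $m$, and they satisfy
$$\|FG\|_{m+m'}\leq\|F\|_m\|G\|_{m'}.$$

\begin{lemma}\label{growth}
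Let $f\in\cO^r(U)$ satisfy $\|f\|_m\leq C$, where $1\leq C<\infty$. Then $f$ has class
$$\lambda(x)=\left\lceil\frac{\log(C(mx)^m)}{\log p}\right\rceil\qquad(0^0=1).$$
In particular $f$ has class $\lambda_1$ if $\|f\|_1\leq p$, and class $0$ if $\|f\|_0\leq1$.
\end{lemma}

\begin{proof}
As $\phi$ lifts the Frobenius of $k$, the open sets $\{\max|y_{ij}|_p\leq\rho\}$, $0<\rho<1$, cover $U(\bC_p^{\circ})$. On each of them $\sum a_\alpha y^\alpha$ converges uniformly. Its sum $\tilde f$ is therefore continuous.

Let $\pi\in\Pi$, $e=e(\pi)$ and $\nu=\lambda(e)$. On $U(R_\pi)$ we have
$$p^\nu\tilde f=\sum_\alpha(p^\nu\pi^{|\alpha|}a_\alpha)\,(y/\pi)^\alpha,$$
and $y_{ij}/\pi\in\cO^r_\pi(U)$ by (\ref{div}). The numbers $n^mp^{-n/e}$ tend to $0$ and are at most $(me)^m$; for $m>0$ this is the inequality $t\leq p^t$ at $t=n/(me)$. So the coefficients $p^\nu\pi^{|\alpha|}a_\alpha$ lie in $S\otimes_RR_\pi$ and tend to $0$, and the sum converges in $\cO^r_\pi(U)$. For $\pi=p$ the sum has the same Taylor coefficients as $p^\nu f$, by their continuity. Hence $\tilde f=f$ on $U(R)$.
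\end{proof}

\subsection{Analytic continuation from one point}
A chart is {\it centered} at $P\in V(R)$ if $P\in U(R)$ and $T(P)=0$. The completion of $V$ at the reduction $\overline P$ of $P$ is then $\Spf R[[T]]$.

\begin{lemma}\label{point}
Let $V$ be smooth and quasi-projective over $R$, with connected special fiber, and let $P\in V(R)$.

1) The charts centered at $P$ cover the special fiber. They can be chosen to trivialize a given vector bundle.

2) For each such chart the map $S[1/p]\ra R[[T]][1/p]$ is an isometry. Thus $\|f\|_m$ may be computed over $R[[T]][1/p]$.
\end{lemma}

\begin{proof}
The special fiber is smooth and connected, hence integral. Any closed point of it lies in an affine open set that also contains $\overline P$. By the Chinese remainder theorem there are functions $T_j$ on this set whose differentials form a basis at both points, and likewise sections of the bundle that form a basis at both points. Subtract $T(P)$ from $T$ and shrink around the two points. This gives 1). By Krull's intersection theorem the domain $S/pS$ injects into its completion $k[[T]]$ at $\overline P$. This gives 2).
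\end{proof}

For a chart centered at $P$, consider the rings
$$\cR:=R[[T,\d T,\dots,\d^rT]]\ \subset\ R[[T]][1/p][[y]]\ \subset\ K[[T,y]]=K[[T,\phi T,\dots,\phi^rT]].$$
The ring $\cR$ contains $\cO^r(U)$. For $h\in R[[T]]$ and $0\leq i\leq r$ it also contains $\phi^i(h)=h^{\phi^i}(T^{p^i}+y_i)$, where $y_0=0$ and the superscript $\phi^i$ denotes the action on coefficients. This last series lies in $R[[T,y]]$, so
\begin{equation}\label{bounded}
\|\phi^i(h)\|_0\leq1.
\end{equation}

Call $G\in K[[T,\phi T,\dots,\phi^rT]]$ {\it convergent} if it converges on some polydisc around $0$. The elements of $\cR$ are convergent, because the $\d^iT$ are polynomials without constant term in the $\phi^iT$. A convergent $G$ defines a function on the $R$-points near $P$, and {\it this function determines $G$}. Indeed, suppose the function is zero. For large $n$, the series $G(p^nT,\dots,p^n\phi^rT)$ is a restricted series over $R$ in $T,\d T,\dots,\d^rT$ which vanishes on $R^d$. It is zero by (\ref{local}) for ${\mathbb A}^d$.

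\subsection{Homogeneous functions on formal groups}
Suppose now that $\Spf R[[T]]$ is a commutative formal group with origin $T=0$. Its $R$-points form a $\bZ_p$-module, and we write $[c]$ for multiplication by $c$. Recall that its logarithm $l=(l_1,\dots,l_d)\in K[[T]]^d$ is congruent to $T$ modulo degree $2$ and is $\bZ_p$-linear on points. Moreover
\begin{equation}\label{dl}
\partial l_j/\partial T_s\in R[[T]],
\end{equation}
because the $dl_j$ form a basis of the invariant differentials.

\begin{proposition}\label{key}
Let $m\in\bZ$, and let $c\in\bZ_p^{\times}$ have infinite order. Suppose that $F\in\cR$ satisfies
$$F([c]x)=c^mF(x)$$
for all $R$-points $x$ near the origin. If $m<0$ then $F=0$. If $m\geq0$ then $\|F\|_m<\infty$. If $m\in\{0,1\}$ then $\|F\|_m\leq p^m$.
\end{proposition}

\begin{proof}
The series $L_{ij}=l_j^{\phi^i}(\phi^iT)$, $0\leq i\leq r$, are convergent coordinates in $K[[T,\phi T,\dots,\phi^rT]]$, with convergent inverse. Since $\phi(c)=c$, we have $L_{ij}([c]x)=cL_{ij}(x)$. Write $F=\sum_{n\geq0}F_n(L)$, where $F_n$ is a form of degree $n$ over $K$. The hypothesis says that $\sum(c^n-c^m)F_n(L)$ vanishes as a function, hence as a series. So $F=0$ if $m<0$, and $F=F_m(L)$ otherwise.

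Assume $m\geq0$, and put $D_\beta=\partial^\beta/\beta!$. For $i\geq1$, Taylor's formula gives
$$z_{ij}:=L_{ij}-l_j^{\phi^i}(T^{p^i})=\sum_{\beta\neq0}(D_\beta l_j)^{\phi^i}(T^{p^i})\,y_i^\beta.$$
If $\beta_s>0$, then $\beta_sD_\beta l_j=D_{\beta'}(\partial l_j/\partial T_s)$, where $\beta'$ is $\beta$ with $\beta_s$ lowered by one. This lies in $R[[T]]$ by (\ref{dl}). Hence $|D_\beta l_j|_p\leq|1/\beta_s|_p\leq|\beta|$, that is,
$$\|z_{ij}\|_1\leq1.$$

Since $L_{0j}$ and $L_{ij}-z_{ij}$ lie in $K[[T]]$, we can write
$$F=F_m(L)=\sum_{|\gamma|\leq m}b_\gamma z^\gamma,\qquad b_\gamma\in K[[T]].$$
We claim that the $b_\gamma$ have bounded denominators. The linear part of $z$ with respect to $y$ is a matrix over $R[[T]]$ equal to the identity at $T=0$. So $\Lambda[[y]]=\Lambda[[z]]$ both for $\Lambda=R[[T]][1/p]$ and for $\Lambda=K[[T]]$. As $F$ lies in the smaller of these two rings, uniqueness of the expansion in $z$ gives $b_\gamma\in R[[T]][1/p]$. Therefore
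$$\|F\|_m\leq\max_{|\gamma|\leq m}|b_\gamma|_p<\infty.$$

It remains to find the explicit constants. If $m=0$ then $F\in K\cap\cR=R$. If $m=1$ then $F=b_0+\sum b_{ij}z_{ij}$ with $b_{ij}\in K$. Setting $\d T=\dots=\d^rT=0$ shows that $b_0\in R[[T]]$. Now set $T=0$ instead. Then
$$z_{ij}=l_j^{\phi^i}(y_i)\equiv y_{ij}\equiv p\,(\d T_j)^{p^{i-1}}\pmod{p^2R[[\d T,\dots,\d^rT]]}.$$
The first congruence holds because $p$ divides $y_i$ and $np^{-n}<p^{-1}$ for $n\geq2$. The second follows from (\ref{rec}) by induction. The monomials $(\d T_j)^{p^{i-1}}$ are linearly independent over $k$, so the integrality of $F-b_0$ forces $pb_{ij}\in R$. Thus $\|F\|_1\leq p$.
\end{proof}

\section{Applications to $\d$-modular forms}

\subsection{The forms}\label{forms}
A {\it triple} $(A,\theta,\omega)$ consists of an abelian scheme of relative dimension $g$, a principal polarization, and a basis of invariant $1$-forms, written as a column. A {\it Siegel $\d$-modular form} of size $g$, order $r$ and basic weight $(\phi^a,\phi^b)$, $a,b\leq r$, attaches $g\times g$ matrices to isomorphism classes of triples, functorially in prolongation sequences \cite{siegel}, \cite[Sec.~5.1]{BM}. We use only its values $f(A,\theta,\omega)$ on triples over $R$, and only the following parts of the definition.

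First, for a triple over a smooth affine $R$-scheme $U$, the function
$$f_\omega:Q\mapsto f(A_Q,\theta_Q,\omega_Q),\qquad Q\in U(R),$$
has entries in $\cO^r(U)$. This is functoriality under evaluation at $Q$. Second,
\begin{equation}\label{weight}
f(A,\theta,M\omega)=\phi^a(M)\,f(A,\theta,\omega)\,\phi^b(M)^{\top},\qquad M\in GL_g(R).
\end{equation}
Third, let $u:A_1\ra A_2$ be an isogeny of degree prime to $p$ with $u^*\omega_2=\omega_1$ and $u^*\theta_2=n\theta_1$, $n\in\bZ$. The transposed isogeny pulls $\omega_1$ back to $n\omega_2$, and for such $u$ {\it isogeny covariance} reads
\begin{equation}\label{cov}
f(A_1,\theta_1,\omega_1)=n\,f(A_2,\theta_2,\omega_2).
\end{equation}

Next let $N\geq4$ be prime to $p$, and let $X$ and $B$ be as in Theorem \ref{main4}. For $w=\sum_{i=0}^rw_i\phi^i\in\bZ[\phi]$ put $\deg w=\sum w_i$ and $\mu^w=\prod\phi^i(\mu)^{w_i}$. Suppose $\deg w=-2m$. An {\it isogeny covariant $\d$-modular form on $X$} of weight $w$ is an $f\in\cO^r(B)$ such that
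\begin{equation}\label{gone}
f(Q,\mu\omega)=\mu^{-w}f(Q,\omega),\qquad f(Q_1,u^*\omega_2)=(\deg u)^mf(Q_2,\omega_2).
\end{equation}
Here $\mu\in R^{\times}$, the points $Q,Q_1,Q_2$ lie in $X(R)$, and $u:A_{Q_1}\ra A_{Q_2}$ is any isogeny of degree prime to $p$.

\subsection{Isogenies near a canonical lift}
We recall the Serre--Tate theorem \cite[Thm.~2.1]{Katz}; see also \cite[Sec.~2]{CO}. Let $A_0/k$ be an ordinary abelian variety with dual $\check A_0$, and let $\Ta$ denote the $p$-adic Tate module of $k$-points. The deformations $A$ of $A_0$ correspond to the bilinear maps
$$q_A:\Ta(A_0)\times\Ta(\check A_0)\ra\widehat{\mathbb G}_m,$$
where $\widehat{\mathbb G}_m$ is the formal multiplicative group. An endomorphism $u$ of $A_0$ lifts to a map $A\ra A'$, necessarily unique, exactly when
\begin{equation}\label{lift}
q_A(\xi,\check u\,\xi')=q_{A'}(u\xi,\xi')\quad\text{for all }\xi,\xi'.
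\end{equation}
The formal group of $A$ is functorially $\Hom(\Ta(\check A_0),\widehat{\mathbb G}_m)$. A principal polarization $\theta_0$ identifies $\check A_0$ with $A_0$, and it lifts exactly when $q_A$ is symmetric.

Thus the deformation space $\cM$ of $(A_0,\theta_0)$ is a formal torus over $R$. A basis of $\Ta(\check A_0)$ identifies the universal formal group with $\widehat{\mathbb G}_m^g$, whose standard invariant forms give a basis $\omega^{\can}$ over $\cM$. By Grothendieck's existence theorem each $x\in\cM(R)$ gives a triple $(A_x,\theta_x,\omega_x^{\can})$ over $R$, and the lifting criterion applies to these.

\begin{lemma}\label{isog}
Let $A_0=E^g$ with the product polarization, where $E/k$ is an ordinary elliptic curve. There are $\eta\in\bZ_p^{\times}$ and a positive integer $n$ prime to $p$ such that $c=\eta^2/n$ has infinite order and every $x\in\cM(R)$ admits an isogeny $u_x:A_x\ra A_{[c]x}$ of degree $n^g$ with
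$$u_x^*\theta_{[c]x}=n\theta_x,\qquad u_x^*\omega^{\can}_{[c]x}=\eta\,\omega_x^{\can}.$$
\end{lemma}

\begin{proof}
The ring $\End(E)$ is an order in an imaginary quadratic field, and its action on $\Ta(E)$ embeds it into $\bZ_p$. Pick $\tau\in\End(E)\setminus\bZ$ and put $u=1+jp\tau$, $j\in\bZ$. Different $j$ give different ratios $\bar u/u$, so we can choose $j$ for which this ratio is not a root of unity. Let $\epsilon,\eta\in\bZ_p^{\times}$ be the images of $u,\bar u$, and let $n=\deg u=\epsilon\eta$. Then $c=\eta/\epsilon$ has infinite order.

Let $u$ act diagonally on $A_0$. Its dual is $\bar u$, so (\ref{lift}) becomes $q_A^{\eta}=q_{A'}^{\epsilon}$. This holds for $A=A_x$ and $A'=A_{[c]x}$, which gives $u_x$. On formal groups $u_x$ is the endomorphism $[\eta]$ of $\widehat{\mathbb G}_m^g$, whence the formula for $\omega^{\can}$. The formula for the polarizations holds over $k$, hence over $R$ by uniqueness of lifts.
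\end{proof}

\subsection{Total $\d$-overconvergence of Siegel $\d$-modular forms}

\begin{proof}[Proof of Theorem \ref{main2}]
To treat all $X$ at once, let $H$ be Mumford's quasi-projective $R$-scheme classifying principally polarized abelian schemes of dimension $g$ with a linear rigidification \cite[Prop.~7.3]{MFK}. A linear rigidification trivializes the projectivization of a certain vector bundle on the base, so it exists Zariski locally. By Remark \ref{perm} we may therefore assume $X=H$. The scheme $H$ is a torsor under a projective linear group over the moduli stack ${\mathcal A}_g$. This stack is smooth, and its geometric fibers are irreducible \cite[IV.5.10]{FC}. So $H$ is smooth with connected special fiber.

Choose a $k$-point of $H$ lying over $E^g$, with $E$ ordinary. The completion of $H$ there is the product of $\cM$ with a formal affine space. Make it a formal group by giving the second factor the additive law, and let $P\in H(R)$ be its origin. Let $(U,T)$ be a chart centered at $P$ on which there is a basis $\omega$ of invariant forms. Write $\omega^{\can}=M\omega$ with $M\in GL_g(R[[T]])$. By (\ref{weight}), the function $F(x)=f(A_x,\theta_x,\omega_x^{\can})$ is given by the matrix
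$$F=\phi^a(M)\,f_\omega\,\phi^b(M)^{\top},$$
whose entries lie in $\cR$. By (\ref{weight}), (\ref{cov}) and Lemma \ref{isog},
$$\eta^2F(x)=f(A_x,\theta_x,\eta\,\omega_x^{\can})=nF([c]x).$$
So $F([c]x)=cF(x)$, and Proposition \ref{key} gives $\|\cdot\|_1\leq p$ for the entries of $F$. The same bound holds for the entries of $f_\omega$, by (\ref{bounded}) applied to the entries of $M^{-1}$. By Lemmas \ref{point} and \ref{growth} they have class $\lambda_1$ on $U$. By (\ref{weight}) and Remark \ref{perm}, the entries of $f$ have class $\lambda_1$ on $B|_U=U\times GL_g$. These open sets cover the special fiber of $B$, by Lemma \ref{point}.
\end{proof}

\subsection{Case $g=1$}

\begin{proof}[Proof of Theorem \ref{main4}]
The special fiber of $X$ is a non-empty open subset of the irreducible curve $X_1(N)_k$, so it contains an ordinary point. As $N$ is prime to $p$, the completion of $X$ there is $\cM$. Let $P$ be its origin. Take a chart $(U,T)$ centered at $P$ with a basis $\omega$, put $f_\omega(Q)=f(Q,\omega_Q)$, and write $\omega^{\can}=\mu\omega$ with $\mu\in R[[T]]^{\times}$.

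The function $F(x)=f(x,\omega_x^{\can})$ is given by $\mu^{-w}f_\omega\in\cR$. By (\ref{gone}) and Lemma \ref{isog} we have $\eta^{2m}F(x)=n^mF([c]x)$, that is, $F([c]x)=c^mF(x)$. By (\ref{bounded}), the conclusions of Proposition \ref{key} pass from $F$ to $f_\omega=\mu^wF$. Finitely many such charts cover the special fiber, so $f\neq0$ forces $m\geq0$. Lemmas \ref{point} and \ref{growth} give the stated class for $f_\omega$ on each of these charts. By (\ref{gone}) and Remark \ref{perm}, $f$ has this class on $B$.
\end{proof}

\section{Applications to $\d$-characters}

\subsection{Total $\d$-overconvergence of $\d$-characters}

\begin{proof}[Proof of Theorem \ref{main1}]
An abelian scheme $A$ over the discrete valuation ring $R$ is projective, so by Lemma \ref{point} the charts centered at its origin cover its special fiber. On such a chart a $\d$-character $\psi$ is an element of $\cR$, and $\psi([2]x)=2\psi(x)$ on the formal group of $A$. Proposition \ref{key}, with $c=2$ and $m=1$, gives $\|\psi\|_1\leq p$. Lemmas \ref{point} and \ref{growth} and Remark \ref{perm} finish the proof.
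\end{proof}

\subsection{The forms $f^{\sharp}$}\label{sharp}
Let $f$ be a normalized newform of weight $2$ on $\Gamma_0(N)$ over ${\mathbb Q}$, with $N\geq4$ prime to $p$. Its modular parametrization extends to a morphism $\Phi:X_1(N)_R\ra A$, where $A/R$ is an elliptic curve. By definition \cite{eigen}, $f^{\sharp}=\psi\circ\Phi$, where $\psi$ is a basic $\d$-character of $A$.

\begin{proof}[Proof of Theorem \ref{main3}]
Apply Theorem \ref{main1} to $\psi$ and pull back along $\Phi$, using Remark \ref{perm}.
\end{proof}

\end{document}
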